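\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{recall}[defi]{Recall}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ver}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\red}{red}
\newcommand{\pf}{\noindent\textbf{Proof: }}

\title{Large $p$-group actions on curves and nilpotency class.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic $p$, a big action is a $p$-group $G$ of automorphisms of a curve of genus $g\geq2$ with $|G|>\frac{2p}{p-1}g$. We prove that $|G|\leq p\,(\frac{2g}{p-1})^{c/(c-1)}$, where $c$ is the nilpotency class of $G$. We deduce that, for every $p$ and every $M>0$, the quotient $\frac{|G|}{g^2}$ takes finitely many values $\geq M$, which Rocher proved under hypotheses on the derived subgroup. We also determine the values that occur in infinitely many genera. We then classify all big actions of class less than $p$; this covers the range $\frac{|G|}{g^2}>\frac{4}{(p-1)^2p^{p-3}}$. Finally, in every characteristic, we find the optimal lower bound for the genus of a big action whose derived subgroup is not central.
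\end{abstract}

\section{Introduction.}

\textit{Setting.} We work over an algebraically closed field $k$ of characteristic $p>0$. A \emph{big action} is a pair $(C,G)$ consisting of a smooth connected projective curve of genus $g\geq2$ and a $p$-group of automorphisms with $\frac{|G|}{g}>\frac{2p}{p-1}$. Stichtenoth \cite{St} proved that $\frac{|G|}{g^2}\leq\frac{4p}{(p-1)^2}$, and Lehr and Matignon \cite{LM} classified the big actions with $\frac{|G|}{g^2}\geq\frac4{(p-1)^2}$. Building on \cite{MR} and \cite{R2}, Rocher \cite{R1} extended the classification down to $\frac{4}{(p^2-1)^2}$. She also showed that $\frac{|G|}{g^2}$ takes finitely many values above a given $M>0$ in three cases: when $[G',G]$ differs from the Frattini subgroup of $G'$, when $G'$ is central, and when $p>2$ and $G'$ is abelian. Big actions with non-abelian $G'$ were later found by Chr\'etien and Matignon \cite{CM}. Recent work such as \cite{Ta} goes in another direction, assuming that the full automorphism group fixes no point.

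\medskip
\emph{Motivation and purpose.} Our aim is to remove the hypotheses from the finiteness theorem and to extend the classification. The useful invariant is the nilpotency class $c$ of $G$. We prove the following.
\begin{enumerate}
\item Every big action satisfies $|G|\leq p\,(\frac{2g}{p-1})^{c/(c-1)}$ (Theorem \ref{class}). For $c=2$ this is Stichtenoth's bound. The exponent is optimal for $c\leq\max\{p,3\}$.
\item The finiteness theorem holds with no hypothesis on $p$ or $G'$, and the values taken in infinitely many genera form an explicit set (Theorem \ref{finite}).
\item The big actions of class $c<p$ are classified by a nilpotent Lie algebra $\g$ over $\F_p$ and one vector of $\g\otimes k$ (Theorem \ref{lie}). In particular, a $p$-group of class less than $p$ has a big action if and only if it is non-abelian of exponent $p$.
\item If $G'$ is not central, then
$$\begin{array}{lll}
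2g\geq(2p-1)r^2-r&\text{where }|G|=pr^3,&\text{if }p>2,\\[2pt]
2g\geq10r^2-3r&\text{where }|G|=4r^3,&\text{if }p=2\text{ and }|G|\neq2^{10},2^{16}.
\end{array}$$
Both bounds are attained infinitely often, and the two exceptions are real. We also give the optimal bound for class $c$ when $p>c^c$ (Theorem \ref{sharp}).
\end{enumerate}
We do not classify the big actions of class $c\geq\max\{p,3\}$, and we do not know the optimal bound for $c\geq4$ and $p\leq c^c$.

\medskip
\emph{Outline of the paper.} Section 2 collects the background. Section 3 proves the first two results, using character degrees. Section 4 contains the classification, and Section 5 the optimal bounds and the extremal examples.

\medskip
\textit{Notation and preliminary remarks.} We write $\gamma_i$ for the terms of the lower central series, so that $\gamma_2=G'$. We denote by $F$ the Frobenius, by $\Ver$ the Verschiebung on Witt vectors and by $[\,\cdot\,]$ the Teichm\"uller lift. For polynomials and Witt vectors, $\equiv$ means congruence modulo the image of $F-1$. A polynomial is \emph{reduced} if all its exponents are prime to $p$; each $f\in k[X]$ is congruent to a unique reduced polynomial $\red f$. We put $\Delta_yf=f(X+y)-f(X)$. For ramification groups we follow \cite{Se}.

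\section{The setting: covers of the affine line.}

By a \emph{cover} we mean a pair $(C,G)$, where $C$ is the smooth completion of a connected \'etale Galois cover of $\A^1=\operatorname{Spec}k[T]$ whose group $G$ is a non-trivial $p$-group. It is totally ramified at infinity. We write $1+\eps$ for its last upper ramification break and put $\delta=2g/|G|$. The Hurwitz formula reads $2g=\sum_{i\geq2}(|G_i|-1)$. In upper numbering, this gives
\begin{equation}\label{delta}
\delta=\int_0^{\eps}\Big(1-\frac1{|G^{1+x}|}\Big)\,dx,\qquad\text{so that}\qquad\Big(1-\frac1p\Big)\eps\leq\delta\leq\eps.
\end{equation}
In particular, $\delta$ does not increase when $G$ is replaced by a quotient. If $G$ is non-abelian, then $\eps>0$.

\begin{recall}\label{big}
(\cite{LM}, \cite{MR}; see \cite[Section 2]{R1}.) A big action is a cover, with $G_2=G'\neq\{1\}$. The curve $C/G'$ is rational, and $G/G'$ acts on its affine part $\operatorname{Spec}k[X]$ as the group of translations by a finite subgroup $V\subset k$.
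\end{recall}

Thus the big actions are the covers with $g\geq2$ and $\delta<1-\frac1p$, and they satisfy $\eps<1$. A quotient of class at least $3$ of a big action is again big. Indeed, its genus is positive, and it is not $1$, since the order of the automorphism group of an elliptic curve divides $24$.

\begin{recall}\label{asw}
(Artin--Schreier--Witt theory; see \cite{Ga}, and \cite{KW} for this normal form.) The characters $\pi_1(\operatorname{Spec}k[X])\to\Z/p^n\Z$ form the group $W_n(k[X])/(F-1)$. Each character $\chi$ has a unique representative $\sum_{p\nmid i}\alpha_i[X]^i$ with $\alpha_i\in W_n(k)$. If $\chi\neq0$, its last upper break $m(\chi)$ is the maximum of $i\,o(\alpha_i)/p$ over the non-zero $\alpha_i$, where $o$ denotes the additive order.
\end{recall}

We identify $f\in k[X]$ with $\Ver^{n-1}f$. A finite group $A$ of characters defines an abelian cover of the $X$-line. By the conductor-discriminant formula, its genus is given by
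\begin{equation}\label{genus}
2g=\sum_{\chi\in A,\ \chi\neq0}(m(\chi)-1).
\end{equation}
If $A$ is stable under the translations by a finite group $V\subset k$, these translations lift, and we obtain a cover with a group of order $|V|\,|A|$. Its class is at least $c$ if $\Delta_y^{c-1}\chi\neq0$ for some $\chi\in A$ and $y\in V$.

Call an exponent $m\geq1$ \emph{quadratic} if $m=1$ or $m=1+p^j$ with $j\geq0$. The next lemma isolates a comparison of coefficients used in \cite[Thm. 5.1]{MR} and \cite[Thm. 4.10]{R1}.

\begin{lemma}\label{coef}
Let $m$ be non-quadratic. Write $m=1+\lambda p^t$ with $p\nmid\lambda$, and put $m'=m-p^t$. Let $P\in k[X,Y]$ have total degree $m$ and contain the monomial $X^{m'}Y^{p^t}$. Then the coefficient of $X^{m'}$ in $\red P(X,y)$ is a polynomial $Q(y)$ of degree $p^t$. This applies to $P=h(X+Y)-h(X)$ when $\deg h=m$ is prime to $p$.
\end{lemma}

\pf The integer $m'$ is prime to $p$, and $pm'>m$ because $\lambda\geq2$. So reduction does not change the coefficient of $X^{m'}$. For the last assertion, $\binom m{p^t}$ is prime to $p$ by Lucas' theorem. $\square$

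\medskip
We recover the description of invariant characters given in \cite[Prop. 2.13]{R2}.

\begin{corollary}\label{quad}
Let $(C,G)$ be a big action with $G'$ abelian. Let $A$ be the character group of $G'$, let $A_0=A^V$ be the annihilator of $\gamma_3$, and put $q=|V|$.
\begin{enumerate}
\item Every non-zero $\chi\in A$ satisfies $2\leq m(\chi)\leq q$.
\item Every non-zero element of $A_0$ is represented by a reduced polynomial
\begin{equation}\label{form}
f=aX+\sum_{j=0}^sa_jX^{1+p^j},\qquad a_s\neq0,\quad q\leq p^{2s}.
\end{equation}
We call $s$ its \emph{index}.
\end{enumerate}
\end{corollary}

\pf The first break of $G'=G_2$ is at least $2$. By transitivity of Herbrand functions, its last upper break is $1+q\eps<1+q$. This proves the first point.

Since $G/G'$ has exponent $p$, so has $\gamma_2/\gamma_3$. Hence an element of $A_0$ is given by a reduced polynomial $f$ of degree at most $q$. Its quadratic exponents contribute only multiples of $X$ to $\red\Delta_yf$. If $f$ had other exponents, Lemma \ref{coef} would give a non-zero polynomial of degree less than $q$ vanishing on $V$. Finally, for $f$ as in \eqref{form}, the condition $\Delta_yf\equiv0$ reads
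\begin{equation}\label{palin}
\sum_{j=0}^s\big(a_j^{p^s}y^{p^{s+j}}+(a_jy)^{p^{s-j}}\big)=0,
\end{equation}
an equation of degree $p^{2s}$ in $y$. $\square$

\section{Finiteness results for all big actions.}

\subsection{An upper bound on $|G|$ in terms of the class.}

\begin{lemma}\label{layers}
Let $G$ be a $p$-group of class $c\geq2$, and let $d$ be the least degree of its non-linear irreducible complex characters. Then $|G:G'|\geq d^2$, and $|\gamma_i:\gamma_{i+1}|\geq d$ for $2\leq i<c$. In particular, $|G|\geq p\,d^c$.
\end{lemma}

\pf Fix $1\leq i<c$. Passing to a quotient, which cannot decrease $d$, we may assume that $|\gamma_{i+1}|=p$. If $i=1$, then $d^2\leq|G:Z(G)|\leq|G:G'|$.

Let $i\geq2$, and let $S$ be the centralizer of $\gamma_i$. The commutator embeds $G/S$ in $\operatorname{Hom}(\gamma_i/\gamma_{i+1},\gamma_{i+1})$. So $G'\subset S$, and it suffices to show that $|G:S|\geq d$. Assume the contrary. A linear character of $S$ then induces a character of $G$ of degree less than $d$, whose constituents are linear. By Frobenius reciprocity, it extends to $G$, and so is trivial on $G'$. Hence $S'=G'$.

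By a classical argument, this forces $\gamma_j(S)=\gamma_j(G)$ for all $j\geq2$. Indeed, by induction and the three subgroups lemma,
$$\gamma_{j+1}(G)=[[\gamma_{j-1}(S),S],G]\subset[G',\gamma_{j-1}(S)]\,[\gamma_j(G),S]\subset\gamma_{j+1}(S).$$
Thus $\gamma_{i+1}(G)=[\gamma_i(S),S]=\{1\}$, a contradiction. $\square$

\begin{theorem}\label{class}
Let $(C,G)$ be a cover of class at least $c\geq2$, and let $d$ be as above. Then $\delta\geq(1-\frac1p)\frac1d$, and
$$|G|\leq p\,\Big(\frac{2g}{p-1}\Big)^{\frac c{c-1}},\qquad\qquad\frac{|G|}{g^2}\leq\frac4{(p-1)^2\,p^{c-3}}.$$
\end{theorem}

\pf Let $\chi$ be irreducible of degree $d$, and let $u$ be the last upper break of $G/\ker\chi$. This group is non-abelian, so $u>1$. The Swan conductor $du$ of $\chi$ is an integer \cite[Ch. VI]{Se}. Hence $\eps\geq u-1\geq1/d$, and \eqref{delta} gives the bound on $\delta$.

Write $|G|=pr^c$. By Lemma \ref{layers}, $r\geq d\geq p$. Therefore $2g=\delta|G|\geq(p-1)r^{c-1}$, and both inequalities follow. $\square$

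\subsection{The values of $|G|/g^2$.}

Let $\mathcal N$ be the set of positive integers prime to $p$ whose digits in base $p$ are all $0$ or $1$. Let $\sigma(N)$ be the sum of the digits of $N$, and put
$$\mathcal E=\Big\{\frac{4\,p^{\sigma(N)-j}}{(p-1)^2N^2}\ :\ N\in\mathcal N,\ j\in\Z_{\geq0}\Big\}.$$

\begin{theorem}\label{finite}
Let $p$ be any prime and let $M>0$.
\begin{enumerate}
\item A big action with $\frac{|G|}{g^2}\geq M$ and $g>\frac{8p^2}{(p-1)^3M^2}$ has class $2$. It is thus given by equations $W_i^p-W_i=f_i(X)$ with $f_i$ as in \eqref{form}, and $V$ consists of common solutions of the equations \eqref{palin}.
\item The set of values of $\frac{|G|}{g^2}$ on big actions of class $2$ is $\mathcal E$. This is also the set of values taken by big actions in infinitely many genera.
\item On the set of all big actions, $\frac{|G|}{g^2}$ takes finitely many values $\geq M$.
\end{enumerate}
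\end{theorem}

\pf
\begin{enumerate}
\item Apply Theorem \ref{class} with $c=3$, and then Corollary \ref{quad}.
\item In class $2$, choose a basis of $A=A_0$ adapted to the filtration by the index, with indices $s_1\leq\dots\leq s_n$. By \eqref{genus}, $2g=(p-1)p^{s_1}N$, where $N=\sum_ip^{i-1+s_i-s_1}$. Here $N\in\mathcal N$ and $\sigma(N)=n$. Moreover $q=p^{2s_1-j}$ with $j\geq0$. So $\frac{|G|}{g^2}$ is the element of $\mathcal E$ attached to $(N,j)$.

Conversely, $N$ determines $n$ and the differences $s_i-s_1$. Take $s_1$ large, $v=2s_1-j$, $q=p^v$ and $V=\F_q$. For $v/2\leq s<v$ and $\lambda\in\F_q$, the class of
$$\lambda X^{p^s}(X-X^q)\equiv\lambda X^{1+p^s}-\lambda^{p^{-s}}X^{1+p^{v-s}}$$
is $V$-invariant. Its coefficient of $X^{1+p^s}$ runs through an $\F_p$-space of dimension at least $v/2\geq n$. So we can choose $n$ such classes, of indices $s_1,\dots,s_n$, whose leading coefficients are independent in each index. The resulting cover has class at most $2$ and the required value of $\frac{|G|}{g^2}$. As $g$ tends to infinity with $s_1$, it is big for large $s_1$. The last assertion now follows from the first point.
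\item The element of $\mathcal E$ attached to $(N,j)$ is at most $\frac{4p^{1-j}}{(p-1)^2N}$, so only finitely many are $\geq M$. For the remaining big actions with $\frac{|G|}{g^2}\geq M$, both $g$ and $|G|$ are bounded. $\square$
\end{enumerate}

\section{Classification of big actions of class less than $p$.}

\subsection{Preliminaries and statement.}

\begin{recall}
(\cite{La}.) The Baker--Campbell--Hausdorff formula defines an equivalence $\g\mapsto\exp\g$ between nilpotent Lie rings of $p$-power order and class less than $p$, and finite $p$-groups of class less than $p$. It preserves orders of elements and lower central series, and it matches ideals with normal subgroups.
\end{recall}

Let $\g$ be such a Lie ring, killed by $p$. Put $G=\exp\g$ and $\g_k=\g\otimes k$, with $F$ acting on $k$. For $D\in\g_k$, the equation
\begin{equation}\label{lang}
F(Y)=\exp(TD)\,Y,\qquad Y\in\exp\g_k,
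\end{equation}
defines a $G$-torsor over the $T$-line, where $G$ acts by right multiplication. It is a pull-back of the Lang torsor. Let $\rho_D:\pi_1(\A^1)\to G$ be its monodromy.

We call $D$ \emph{generating} if it lies in $\h_k$ for no proper subalgebra $\h\subset\g$. Equivalently, its coordinates in a basis of $\g/[\g,\g]$ are linearly independent over $\F_p$. By Artin--Schreier theory applied to $G/G'$, this holds if and only if $\rho_D$ is surjective. In that case \eqref{lang} defines a cover $(C_D,G)$.

Put $D_j=F^{-j}D$. We say that the bracket
\begin{equation}\label{bracket}
(\ad D_n)^{a_n}\cdots(\ad D_1)^{a_1}D\qquad(n\geq0,\ a_j\geq0)
\end{equation}
has \emph{weight} $\sum a_jp^{-j}$. Let $\g^{(x)}$ be the smallest ideal of $\g$ such that $\g^{(x)}\otimes k$ contains all brackets of weight $\geq x$.

\begin{theorem}\label{lie}
\begin{enumerate}
\item If $\g$ is non-abelian and $D$ is generating, then $(C_D,G)$ is a big action. For $x>0$ we have $G^{1+x}=\exp\g^{(x)}$, so that the genus is given by \eqref{delta}.
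\item Every big action of class less than $p$ is isomorphic to some $(C_D,G)$. This includes every big action with $\frac{|G|}{g^2}>\frac4{(p-1)^2p^{p-3}}$.
\item The pairs $(\g,D)$ and $(\g',D')$ give isomorphic big actions if and only if some isomorphism $\g\to\g'$ maps $a\Ad(Y_0^{-1})D$ to $D'$, where $a\in k^\times$ and $Y_0$ solves \eqref{lang} for some value $T\in k$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A $p$-group of class less than $p$ is the group of a big action if and only if it is non-abelian of exponent $p$.
\end{corollary}

Equations such as \eqref{lang} are those of Abrashkin's nilpotent Artin--Schreier theory. The formula for $G^{1+x}$ is a special case of his description of ramification ideals (\cite{Ab1}, \cite{Ab2}; see \cite{GS} for class $2$). We include a direct proof of the case that we need. The main point of the theorem is that a big action forces both the exponent $p$ and the single linear term $TD$.

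\begin{lemma}\label{rigid}
Let $D,D'\in\g_k$. If $B\in\exp(\g\otimes k[T])$ satisfies $B(0)=1$ and $F(B)\exp(TD)=\exp(TD')B$, then $B=1$ and $D=D'$.
\end{lemma}

\pf Suppose that $B$ is trivial modulo $\gamma_i$. Modulo $\gamma_{i+1}$ it is central, and $(F-1)\log B=T(D'-D)$. A polynomial $P$ with $P(0)=0$ and $\deg(P^p-P)\leq1$ is zero. So $B$ is trivial modulo $\gamma_{i+1}$, and we conclude by induction. $\square$

\subsection{The last break of $C_D$.}

\begin{proposition}\label{break}
Let $\g\neq0$ and let $D$ be generating. Then the invariant $\eps$ of $(C_D,G)$ is the largest weight of a non-zero bracket \eqref{bracket}. In particular, $\eps\leq\frac{p-2}p$.
\end{proposition}

\pf A non-zero bracket has $\sum a_j\leq p-2$. So distinct sequences $(a_j)$ have distinct weights, and the largest weight exists: maximize $a_1$, then $a_2$, and so on.

Let $k((t))$ be the completion of $k(C_D)$ at infinity, with valuation $v$. Put $\deg=-v/|G|$, so that $\deg T=1$, and extend it to an algebraic closure. The degree of a vector is the largest degree of its coordinates. Let $Y$ be the tautological solution of \eqref{lang} over $k((t))$, and put $E=\Ad(Y^{-1})D$.

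\begin{enumerate}
\item \emph{A substitution.} Let $b$ be the last lower break. Define $\iota:k((t))\to k[w]((t))$ by $t\mapsto t+t^{1+b}w$, and put $z=\iota(T)-T$ and $\pi=1/T$. By Weierstrass preparation, $\pi(t')-\pi(t)$ is $\prod_{\sigma\in G}(t'-\sigma t)$ times a unit of $k[[t,t']]$. By \cite[Ch. IV, Lemma 3]{Se},
$$\sum_{\sigma\in G}\min\{v(\sigma t-t),\,b+1\}=|G|\,(2+\eps).$$
Hence $z=t^{|G|\eps}P$, where $P\in k[w][[t]]$ vanishes at $w=0$. Modulo $t$, $P$ is a non-zero multiple of $\prod_{\sigma\in G_b}(w-\theta_\sigma)$, where $\theta_\sigma$ is the coefficient of $t^{1+b}$ in $\sigma t$. This product has a simple zero at $w=0$. The element $Z=Y^{-1}\iota(Y)$ satisfies
\begin{equation}\label{Z}
F(Z)=\exp(zE)\,Z,\qquad Z|_{w=0}=1.
\end{equation}
Put $\nu=|G|(\eps-\deg E)$, the $t$-adic valuation of $zE$.

\item \emph{We prove that $\nu\geq0$.} If $\nu<0$, replace $w$ by $t^{-\nu}w$. Then $zE$ has coordinates in $k[w][[t]]$ and reduces modulo $t$ to $w\bar E$, with $0\neq\bar E\in\g_k$. The Lang map is finite, so $Z$ also has coordinates in $k[w][[t]]$. The reduction of \eqref{Z} modulo $t$ contradicts Lemma \ref{rigid}.

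\item \emph{We prove that $\nu\leq0$.} If $\nu>0$, the product $\exp(-zE)\exp(-F(zE))\exp(-F^2(zE))\cdots$ converges and solves \eqref{Z}. Two solutions differ by an element of $G$, which is trivial by the condition at $w=0$. So the product equals $Z$. Take $\sigma\neq1$ in $G_b$ and substitute $w=(\sigma t-t)/t^{1+b}\in k[[t]]$. Then $\iota$ becomes $\sigma$ and $z$ becomes $0$. This gives $\sigma(Y)=Y$, which is false. Thus $\eps=\deg E$.

\item \emph{We compute $\deg E$.} By \eqref{lang}, $Y=\exp(T^{1/p}D_1)\cdots\exp(T^{1/p^n}D_n)\,F^{-n}Y$. Therefore
$$\Ad(F^{-n}Y)E=\sum_{a_1+\dots+a_n\leq p-2}\ \prod_{j=1}^n\frac{(-T^{1/p^j})^{a_j}}{a_j!}\ (\ad D_n)^{a_n}\cdots(\ad D_1)^{a_1}D.$$
The matrices $\Ad(F^{-n}Y)^{\pm1}$ have degree $O(p^{-n})$, so the degree of the left-hand side tends to $\deg E$. For large $n$, the degree of the right-hand side is the largest weight. $\square$
\end{enumerate}

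\subsection{Proof of Theorem \ref{lie}.}

\begin{enumerate}
\item \emph{The covers $C_D$ are big.} By \eqref{delta} and Proposition \ref{break}, $\delta<1-\frac1p$. Since $\g$ is non-abelian, $p\geq3$, and Theorem \ref{class} gives $g\geq3$. Let $\mathfrak a$ be an ideal and $x>0$. Proposition \ref{break}, applied to $\g/\mathfrak a$, shows that $G^{1+x}\subset\exp\mathfrak a$ if and only if $\g^{(x)}\subset\mathfrak a$. This proves the first assertion.

\item \emph{Set-up for the converse.} Call a homomorphism from $\pi_1(\A^1)$ to a $p$-group \emph{mild} if it kills the upper ramification group $I^2$ at infinity. Big actions are mild. Every $\rho_D$ is mild, since $D$ is generating for some subalgebra.

Let $\g$ be a Lie ring of $p$-power order and class less than $p$, and let $\rho:\pi_1(\A^1)\to\exp\g$ be mild and surjective. We prove by induction on $|\g|$ that $p\g=0$ and that $\rho=\rho_D$ for some $D$. Take a central element $\zeta$ of order $p$, and put $\bar\g=\g/\langle\zeta\rangle$. By induction, $p\bar\g=0$ and $\rho$ reduces to some $\rho_{\bar D}$.

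\item \emph{We prove that $p\g=0$.} Write $px=\mu(x)\zeta$. The map $\mu:\g\to\F_p$ is additive and kills $\zeta$ and $[\g,\g]$. Assume that $\mu\neq0$, and consider the Lie subring
$$\h=\{(x,n)\in\g\times\Z/p^2\Z\ :\ \mu(x)=n\bmod p\}.$$
The ideal $p\h$ is generated by $(\zeta,p)$. So $\g_1=\h/p\h$ is a Lie algebra over $\F_p$, of class less than $p$, which maps onto $\bar\g$. The map $\h\to\g\times_{\bar\g}\g_1$ is injective, hence bijective by counting.

Lift $\bar D$ to $D'\in\g_1\otimes k$. Then $(\rho,\rho_{D'})$ is a mild homomorphism to $\exp\h$. Its projection to $\Z/p^2\Z$ is mild, and it is surjective because it lifts $\mu\circ\rho$. But a character of order $p^2$ has last break at least $p$ (Recall \ref{asw}). This is a contradiction.

\item \emph{We prove that $\rho=\rho_D$.} Lift $\bar D$ to $D\in\g_k$. Then $\rho$ and $\rho_D$ differ by a mild character with values in $\langle\zeta\rangle$. Such a character is given by $W^p-W=aT$ for some $a\in k$. If $Y$ solves \eqref{lang}, then $Y\exp(W\zeta)$ solves it for $D+a\zeta$. Hence $\rho=\rho_{D+a\zeta}$. Together with Theorem \ref{class} for $c=p$, this proves the second assertion.

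\item \emph{Isomorphisms.} An isomorphism of big actions consists of an isomorphism of groups, a substitution $T\mapsto aT+z$ and an isomorphism of torsors. Let $F(Y_0)=\exp(zD)Y_0$. The change of variable $Y\mapsto Y_0^{-1}Y$ identifies the pull-back of $C_D$ with the torsor of $a\Ad(Y_0^{-1})D$.

An isomorphism from the torsor of $D$ to that of $D'$ has the form $Y\mapsto B(T)Y$, where $F(B)\exp(TD)=\exp(TD')B$. Then $B(0)\in G$, and Lemma \ref{rigid}, applied to $B(0)^{-1}B$, gives $D'=\Ad(B(0))D$. This conjugation is absorbed in the choice of $Y_0$. $\square$
\end{enumerate}

\section{Optimal bounds for big actions with a non-central $G'$.}

\begin{theorem}\label{sharp}
Let $(C,G)$ be a big action of class at least $c\geq3$.
\begin{enumerate}
\item Assume that $c=3$ and $p>2$, or that $p>c^c$. Write $|G|=pr^c$ with $r>0$ real. Then
$$2g\geq\sum_{i=1}^{c-1}(pr^{c-1}-r^i).$$
Equality is attained for every power $r\geq p$ of $p$.
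\item Assume that $c=3$ and $p=2$. Write $|G|=4r^3$. If $|G|\neq2^{10},2^{16}$, then
$$2g\geq10r^2-3r.$$
Equality is attained for every power $r\geq8$ of $2$. For $|G|=2^{10}$ and $|G|=2^{16}$ the bound fails, and the least genus is $156$ and $2544$ respectively.
\end{enumerate}
\end{theorem}

The two inequalities read $\delta\geq\Phi_c(r)$ and $\delta\geq\Psi(r)$, where
$$\Phi_c(r)=\frac{c-1}r-\frac1p\sum_{i=1}^{c-1}\frac1{r^i},\qquad\qquad\Psi(r)=\frac5{2r}-\frac3{4r^2}.$$
These functions are decreasing for $r\geq p$.

\subsection{The extremal examples.}

We apply the construction that follows \eqref{genus}. In (a) and (b), the $X$-line is not $C/G'$. Let $\omega$ be the reduction modulo $p$ of $((X+Y)^p-X^p-Y^p)/p$. In $W_2$ we have
\begin{equation}\label{teich}
[X+Y]=[X]+[Y]+\Ver\omega(X,Y).
\end{equation}

\begin{enumerate}
\item[(a)] Let $3\leq c\leq p$ and $V=\F_r$. Put $\chi=X^c$ if $c<p$, and $\chi=[X]\in W_2(k[X])$ if $c=p$. Let $A$ be generated by $\chi$ and the $aX^i$ with $a\in\F_r$ and $1\leq i<c$. It is $V$-stable, of order $pr^{c-1}$. For $i<c$, its elements of break at most $i$ form a subgroup of order $r^i$; the remaining elements have break $c$. Moreover, $\Delta_1^{c-1}\chi$ is a non-zero multiple of $X$.

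\item[(b)] Let $p=2$ and $V=\F_r$ with $r\geq8$. In $W_3(k[X])$, put $\chi=[X]$, $\psi_y=\Ver[yX]+\Ver^2[yX^3]$ and $\Lambda=\{\Ver^2[aX]:a\in\F_r\}$. The addition law of $W_3$ gives, for $y,y'\in\F_r$,
$$-\Delta_y\chi\equiv\psi_y+\Ver^2[y^3X],\qquad\Delta_{y'}\psi_y\equiv\Ver^2\big[(y^2y'+yy'^2+\sqrt{yy'})X\big].$$
Also $4\chi\in\Lambda$, and $\psi_y$ is additive in $y$ modulo $\Lambda$. So the classes $j\chi+\psi_y+\lambda$, with $0\leq j\leq3$, $y\in\F_r$ and $\lambda\in\Lambda$, form a $V$-stable group $A$ of order $4r^2$. It has $2r^2$ elements of break $4$, $2r(r-1)$ of break $3$ and $r$ of break $2$. Moreover, $\Delta_1^2\chi\neq0$.

\item[(c)] Let $p=2$, $n\in\{2,4\}$, $q=2^{2n+1}$ and $V=\F_q$. For $\lambda\in\F_q$, the class $\psi_\lambda=\lambda X^{2^{n+1}}(X^q+X)$ is invariant, with break $1+2^{n+1}$ if $\lambda\neq0$. The class $\chi=X^{3\cdot2^n}(X^q+X)$ has break $1+3\cdot2^n$, and $\Delta_y\chi\equiv\psi_{y^2+y^{2^n}}$. For these two values of $n$, the map $y\mapsto y^2+y^{2^n}$ takes $2^{n+2}$ values on $\F_q$. So $\chi$ and its translates generate a group $A$ of order $2^{n+3}$.
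\end{enumerate}

Formula \eqref{genus} gives the following table. In each case $\delta<1-\frac1p$, so the action is big.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
case & class & $|G|$ & $2g$\\
\hline\hline
(a) & $\geq c$ & $pr^c$ & $\sum_{i=1}^{c-1}(pr^{c-1}-r^i)$\\
\hline
(b) & $\geq3$ & $4r^3$ & $10r^2-3r$\\
\hline
(c), $n=2$ & $\geq3$ & $2^{10}$ & $312$\\
\hline
(c), $n=4$ & $\geq3$ & $2^{16}$ & $5088$\\
\hline
\end{tabular}
\end{center}

This proves the existence statements of Theorem \ref{sharp}. It also shows that the exponent in Theorem \ref{class} is optimal for $3\leq c\leq\max\{p,3\}$. For $r=p$, and for $c=3$ with $r=p^2$, actions with the invariants of (a) already appear in \cite{R2} and \cite{R1}.

\subsection{First case: $p>c^c$.}

We may replace $G$ by its quotient of class $c$. By Theorem \ref{lie}, $C=C_D$. Let $d=p^s$ be as in Lemma \ref{layers}.

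\begin{enumerate}
\item \emph{Reductions.} If $|G|\geq p^2d^c$, then $r>cd$, and Theorem \ref{class} gives $\delta>(1-\frac1p)\frac cr>\Phi_c(r)$. So we assume that $|G|=pd^c$, that is, $r=d$. Put $L_i=\gamma_i(\g)/\gamma_{i+1}(\g)$. By Lemma \ref{layers}, $\dim L_1=2s$, $\dim L_i=s$ for $2\leq i<c$, and $\dim L_c=1$.

If $[D_j,D]\neq0$ for some $0<j<s$, then $\eps\geq p/d$ and $\delta\geq(p-1)/d>\Phi_c(d)$. So we also assume that $[D_i,D_j]=0$ whenever $|i-j|<s$.

\item \emph{The Frobenius conjugates of $E_i=(\ad D_s)^{i-1}D$ span $L_i\otimes k$.} This holds for $i=1$. Assume it for some $i<c$, and let $\lambda$ be an $\F_p$-linear form on $L_{i+1}$ whose extension to $k$ kills $E_{i+1}$. We must show that $\lambda=0$.

The forms $\lambda([D_j,\cdot\,])$ on $L_i\otimes k$ are the Frobenius conjugates of one of them. So any $\dim L_i$ consecutive ones span the same space as all of them. If $i=1$, they kill $E_i$ for $-s<j\leq s$. If $i\geq2$, they kill $E_i$ for $0<j\leq s$, because $D_j$ commutes with $D$ and $D_s$ for $0<j<s$. In both cases $\lambda([L_1,E_i])=0$. Taking conjugates gives $\lambda([L_1,L_i])=0$, so $\lambda=0$.

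\item \emph{Conclusion.} The bracket $E_i$ has weight $(i-1)/d$, so $\g^{((i-1)/d)}\supset\gamma_i(\g)$ for $2\leq i\leq c$. By \eqref{delta},
$$\delta\geq\sum_{i=2}^c\frac1d\Big(1-\frac1{p\,d^{c-i}}\Big)=\Phi_c(d).\qquad\square$$
\end{enumerate}

\subsection{A lower bound on $\delta$ for $c=3$.}\label{three}

Here $p$ is arbitrary. Choose a quotient $\bar G$ of $G$ with $|\gamma_3(\bar G)|=p$. It gives a big action with abelian derived subgroup, for which we use the notation $V$, $q$, $A$, $A_0$ of Corollary \ref{quad}. We have $|A:A_0|=p$. Fix $\chi\in A-A_0$. Then $p\chi$ and all the $\Delta_y\chi$, for $y\in V$, lie in $A_0$.

\begin{enumerate}
\item \emph{We compute $\Delta_y\chi$.} The class $p\chi$ is represented by a polynomial $f$ which is zero or as in \eqref{form}, with $s\geq1$. By Recall \ref{asw}, we can write in $W_2(k[X])$
$$\chi\equiv[aX]+\sum_j[a_jX^{1+p^j}]+\Ver(h+h_0),$$
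where $h$ and $h_0$ are reduced, the exponents of $h_0$ are quadratic, and those of $h$ are not. Expand $[X+y]^{1+p^j}=[X+y]\cdot F^j[X+y]$ by \eqref{teich}. We find $\Delta_y\chi\equiv\Ver P(X,y)+\alpha(y)[X]$, with $\alpha(y)\in W_2(k)$ and
$$P=h(X+Y)-h(X)+a^p\omega+\sum_ja_j^p\big((X+Y)^{p^{j+1}}\omega+(X+Y)^p\omega^{p^j}\big).$$
As $p\Delta_y\chi=0$, we have $p\alpha(y)=0$. So $\Delta_y\chi$ is represented by $P(X,y)$ plus a multiple of $X$.

\item \emph{The critical exponent.} If $f=h=0$, Corollary \ref{quad} forces $\Delta_y\chi=0$ for all $y\in V$, which is false. Let $m$ be the larger of $\deg h$ and $p+p^{s+1}$, the latter being omitted if $f=0$. These two numbers differ modulo $p$. The polynomial $P$ has total degree $m$ and satisfies the hypothesis of Lemma \ref{coef}: if $m=p+p^{s+1}$, then $t=0$ and $X^{m-1}Y$ has coefficient $a_s^p$. By Recall \ref{asw}, every element of $A-A_0$ has break at least $m$. In particular, $m\leq q$.

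\item \emph{The shape of $m$.} The coefficient $Q(y)$ of $X^{m'}$ in $\Delta_y\chi$ takes at least $q/p^t>1$ values on $V$. Since $\Delta_y\chi\in A_0$, we get $m'=1+p^b$ for some $b$. Thus
$$m=1+p^t+p^b,\qquad t\leq b,\qquad\text{and }t<b\text{ if }p=2.$$
Hence $m<1+p^{b+1}$. So the $\Delta_y\chi$ have index at most $b$, and $q\leq p^{2b}$. If $f\neq0$, we also get $s<b$.

\item \emph{Counting.} Put $u=q/p^b$ and $w=q/p^t$. Let $B\subset A_0$ be the subgroup formed by $0$ and the elements of index less than $b$. Put $\beta=|B|$ and $N=|A_0:B|$. Then
\begin{equation}\label{sizes}
|\bar G|=pq\beta N,\qquad q\geq u^2,\qquad N\geq|Q(V)|\geq w\geq u\geq p.
\end{equation}
By \eqref{genus} and \eqref{form}, twice the genus of the quotient curve is at least
$$(\beta-1)\sqrt q+\beta(N-1)p^b+(p-1)\beta N(p^b+p^t).$$
Dividing by $|\bar G|$, we obtain for the quotient, and hence for $(C,G)$,
\begin{equation}\label{key}
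\delta\ \geq\ \frac1u+\frac{p-1}{pw}-\frac1{puN}+\frac{\beta-1}{p\sqrt q\,\beta N}\ \geq\ \frac1u.
\end{equation}
\end{enumerate}

\subsection{Second case: $c=3$ and $p>2$.}

Write $w=\kappa^3u$ and $\theta=1-\frac1p$. By \eqref{sizes}, $r\geq\kappa u$, so it suffices to prove that $\delta\geq\Phi_3(\kappa u)$. By \eqref{key},
$$\kappa u\,\big(\delta-\Phi_3(\kappa u)\big)\ \geq\ \kappa+\frac\theta{\kappa^2}-1-\theta+\frac{\kappa-1}{p\kappa^2u}\ \geq\ \frac{\kappa-1}{\kappa^2}\,\big(\kappa^2-\theta(\kappa+1)\big).$$
Either $\kappa=1$ or $\kappa\geq p^{1/3}$. In the second case the last factor is positive: $\kappa>1.7$ if $p\geq5$, while $\kappa>1.4$ and $\theta=\frac23$ if $p=3$. $\square$

\subsection{Third case: $c=3$ and $p=2$.}

\begin{lemma}\label{field}
Let $p=2$, $b\geq2$, and let $V\subset k$ be a subgroup of order $q\in\{2^{2b},2^{2b-1}\}$. Consider the $V$-invariant classes $aX+\sum_{j=1}^ba_jX^{1+2^j}$, and assume that $a_b$ takes more than $2^b$ values on them. Then $q=2^{2b-1}$, $V$ is a scalar multiple of $\F_q$, and all these classes have $a_j=0$ for $j\leq b-2$.
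\end{lemma}

\pf Write $R=\prod_{y\in V}(Y-y)=\sum\alpha_iY^{2^i}$, and rescale so that $\alpha_0=1$. Equation \eqref{palin}, written with $s=b$, gives an additive polynomial $E=\sum e_iY^{2^i}$ vanishing on $V$. It satisfies $e_b=0$, $e_{b-j}=a_j^{2^{b-j}}$ and $e_{b+j}=e_{b-j}^{2^j}$. Put $\lambda=a_b=e_0$.

If $q=2^{2b}$, then $E=\lambda R$ and $\lambda^{2^b}=\lambda$, which is excluded. So $q=2^{2b-1}$ and $E=\lambda R+\lambda^{2^b}R^2$. That is, $e_i=\lambda\alpha_i+\lambda^{2^b}\alpha_{i-1}^2$. As $e_b=0$ for more than $2^b$ values of $\lambda$, we get $\alpha_b=\alpha_{b-1}=0$.

Let $j\geq1$ be least with $(\alpha_{b+j},\alpha_{b-j-1})\neq(0,0)$. The relation $e_{b+j}=e_{b-j}^{2^j}$ shows that both entries are non-zero, and that $\lambda^{2^{b+j}}=\eta\lambda$ for a constant $\eta$. If $j\leq b-2$, the next relation becomes
$$\lambda\alpha_{b+j+1}+\lambda^{2^b}\alpha_{b+j}^2=(\lambda\alpha_{b-j-1})^{2^{j+1}}+\eta^2\lambda^2\alpha_{b-j-2}^{2^{j+2}}.$$
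It has degree exactly $2^b$ in $\lambda$, a contradiction. Hence $j=b-1$ and $R=Y^q+Y$. Then $e_i=0$ for $2\leq i\leq2b-2$. $\square$

\medskip
\noindent\textbf{End of the proof of Theorem \ref{sharp}:} We keep the notation of Section \ref{three}. Now $w\geq2u$. Also $u\geq4$, because $\frac1u\leq\delta<\frac12$. If $|G|\geq64u^3$, then $r>\frac52u$ and $\delta\geq\frac1u>\Psi(r)$. So we assume that $|G|\leq32u^3$, whence $q\beta N\leq16u^3$. Note that $|G|=32u^3$ means $r=2u$.

\begin{enumerate}
\item \emph{The case $\beta>1$.} Some element of $A_0$ has index less than $b$. So $q\leq2^{2b-2}$, that is, $q\geq4u^2$. This forces $q=4u^2$, $\beta=2$, $N=w=2u$ and $|G|=32u^3$. Then \eqref{key} gives $\delta\geq\frac5{4u}-\frac3{16u^2}=\Psi(2u)$.

\item \emph{The case $\beta=1$: first reductions.} Since $f\in B$, we have $f=0$. As $m'$ and all the exponents of $h$ are odd, $Q$ is a polynomial in $y^2$. Hence $N\geq|Q(V)|\geq2w\geq4u$, and $q\leq4u^2$. Whenever $w=2u$, \eqref{key} gives
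\begin{equation}\label{last}
\delta\geq\frac5{4u}-\frac1{8u^2}>\Psi(2u).
\end{equation}
If $q=4u^2$, then $w=2u$ and $|G|=32u^3$, and we are done.

Otherwise $q\in\{2^{2b},2^{2b-1}\}$ and $|Q(V)|\geq4u>2^b$, so Lemma \ref{field} applies. After rescaling $X$, we have $V=\F_q$ with $q=2^{2n+1}$, $b=n+1$, $u=2^n$ and $n\geq2$. Moreover, $\red\Delta_yh$ has no term $X^{1+2^l}$ with $1\leq l\leq n-1$.

\item \emph{The exponents of $h$ have binary digit sum $3$.} If not, apply Lemma \ref{coef} to the part of $h$ with digit sums at least $4$. For some $y\in V$, it produces a term of digit sum at least $3$ in $\red\Delta_yh$. The rest of $h$ cannot cancel this term, which contradicts $\Delta_y\chi\in A_0$. Hence
$$h=\sum c_{ij}X^{1+2^i+2^{i+j}},\qquad i,j\geq1,\quad i+j\leq n+1.$$

\item \emph{We determine $h$.} The coefficient of $X^{1+2^l}$ in $\red\Delta_yh$ is
$$\sum_{i+j=l}c_{ij}\,y^{2^i}+\sum_jc_{lj}\,y^{2^{l+j}}+\sum_i(c_{il}\,y)^{2^{-i}}.$$
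It vanishes on $\F_q$ for $1\leq l\leq n-1$. The functions $y^{2^e}$, for $e$ modulo $2n+1$, are linearly independent. In the three sums, $e$ lies in $[1,l-1]$, $[l+1,n+1]$ and $[n+l,2n]$. These ranges meet only for $l=1$ and $e=n+1$. So all the $c_{ij}$ vanish except $c_{1n}$ and $c_{n1}$, and $c_{n1}=c_{1n}^{2^n}\neq0$.

Thus $t=n$, $w=2u$ and $Q(y)=c_{1n}y^2+c_{n1}y^{2^n}$. The kernel of $Q$ on $\F_q$ has dimension at most $\gcd(n-1,2n+1)=\gcd(n-1,3)$.

\item \emph{Conclusion.} By \eqref{last}, we are done if $|G|=32u^3$. Otherwise $|G|=16u^3=2^{3n+4}$ and $N=2^{n+2}$. The previous point gives $N\geq2^{2n+1-\gcd(n-1,3)}$. So $n-1\leq\gcd(n-1,3)$, that is, $n=2$ or $n=4$. Then $|G|=2^{10}$ or $2^{16}$, and \eqref{last} gives $2g\geq20u^2-2u$, which is $312$ or $5088$. These values are attained in example (c). $\square$
\end{enumerate}

\begin{remark}
The hypothesis $p>c^c$ in Theorem \ref{sharp} cannot be weakened to $p>c$. Consider the Lie algebra generated over $k$ by $D=E_{12}$ and $\tau E_{21}$ in $\mathfrak{sl}_2(k[\tau])$, modulo $\gamma_{c+1}$. Give it the $\F_p$-structure whose Frobenius exchanges the two generators. It has class $c$ and dimension at most $(3c+1)/2$, so $r<p^{3/2}$ and $\Phi_c(r)>(c-2)p^{-3/2}$. On the other hand, $(\ad D_j)^3=0$, so $\delta<\frac2{p-1}$ by Proposition \ref{break}. The bound therefore fails when $2+\frac{2p^{3/2}}{p-1}\leq c<p$.
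\end{remark}

\end{document}
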